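\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Up}{\Upsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CI}{C^{\infty}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Intrinsic $Q$-Curvature in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

This paper constructs, in every odd dimension $n\geq 3$, a $Q$-curvature for
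closed Riemannian manifolds which requires no data beyond the metric. In even
dimensions, Branson's $Q$-curvature \cite{B} is a local invariant which changes
under $\hat h=e^{2\Up}h$ by
\begin{equation}\label{law}
e^{n\Up}Q_{\hat h}=Q_h+P_h\Up ,
\end{equation}
where $P_h$ is a self-adjoint operator with leading part $\Delta^{n/2}$. Our $Q$
is non-local, but it obeys \eqref{law}, commutes with local isometries, and
depends smoothly on the metric.

The starting point is the main theorem of Fefferman and Graham
\cite[Theorem 4.1]{FG1}. Given a Poincar\'e metric $g$ with conformal infinity
$(M,[h])$, they solve $\Delta_gU=n$ with $U=\log x+A+Bx^n$, where $A$ and $B$ are
even in the defining function $x$. A multiple of $B|_M$ satisfies \eqref{law},
with $P$ a multiple of the Graham--Zworski scattering operator \cite{GZ}, and its
integral gives the renormalized volume. Both $Q$ and $P$ change when $g$ is
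changed in the interior. Fefferman and Graham single this out as a possible
obstacle to applications. They also note that the Einstein condition need not
remove it, since Einstein fillings can fail to exist or to be unique.

Other constructions of odd order operators and curvatures, among them \cite{BG},
\cite{GW}, \cite{GP}, \cite{CMY}, also require an ambient manifold having $M$ as
boundary or hypersurface. Peterson's construction \cite{P} is intrinsic, but
concerns symbols rather than operators. Near the round sphere the Einstein filling
exists \cite{GL} and is unique \cite{CGJQ}, so there the definition of \cite{FG1}
can be made intrinsic. We know of no earlier construction valid for all conformal
classes. Theorem~\ref{main} gives one, which agrees with the Einstein construction
near the round sphere.

In \S 3 we extend the theorem of \cite{FG1} to families of Poincar\'e metrics,
allowing a cusp so that every $M$ can be filled. In \S 4 we show that a conformal
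class containing no metric of constant nonnegative curvature has a distinguished
representative, the unique solution of a fully nonlinear elliptic equation.
Distinguished representatives were constructed under other hypotheses, such as
conformal flatness, in \cite{KP}, \cite{N}, \cite{HJ}. Ours determines a
Poincar\'e metric by an explicit formula. In \S 5 we treat the spherical and flat
classes, and join the constructions smoothly.

One might hope to make the choice among the Poincar\'e metrics of \cite{FG1},
whose expansions are even, so that the symbol of $P$ would be locally determined.
In \S 6 we prove that this is impossible. Every intrinsic $Q$-curvature agrees to
first order at the round sphere with the one given by Einstein fillings, and this
forces a non-local term of order $0$ in the symbol. Our operator has the locally
determined symbol in all orders $n,n-1,\dots,1$, so it is optimal in this respect.
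We also show that compact Einstein fillings cannot be used wherever they exist.
Uniqueness is not claimed: the construction involves cutoff functions, which are
fixed once for each dimension.

\section{Background}\label{backg}

Throughout, $M$ is a closed connected manifold of odd dimension $n\geq3$,
Laplacians are nonnegative, $h_0$ is the round metric on $S^n$, and
$k_n=2^n\Gamma(n/2)/\Gamma(-n/2)$. Families are parametrized by $t$ in an open
subset of some $\R^d$. A family of classical pseudodifferential operators is
\emph{smooth} if its local symbols and their homogeneous components are smooth in
$t$ in the symbol topology, and its kernel is jointly smooth off the diagonal.

An \emph{intrinsic $Q$-curvature} assigns to each $(M,h)$ a function
$Q_h\in\CI(M)$ and a real operator $P_h$ such that:
\begin{itemize}
\item[(Q1)] $P_h$ is a self-adjoint classical pseudodifferential operator with
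principal symbol $|\xi|^n$, and $P_h1=0$;
\item[(Q2)] the law \eqref{law} holds;
\item[(Q3)] $Q_{\pi^*h}=\pi^*Q_h$ and $P_{\pi^*h}\pi^*=\pi^*P_h$ for each finite
covering $\pi:M'\to M$, in particular for each diffeomorphism;
\item[(Q4)] if $h_t$ is a smooth family, so are $Q_{h_t}$ and $P_{h_t}$.
\end{itemize}
Applying (Q2) twice gives $P_{\hat h}=e^{-n\Up}P_h$.

Let $\pa X=M$ and let $g$ be smoothly conformally compact near $M$, with conformal
infinity $[h]$ and with $|\Ric(g)+ng|_g=O(x^{n+1})$. We recall some facts from
\cite{G}, \cite{FG2}. The representative $h$ determines a collar in which
\begin{equation}\label{normal}
g=x^{-2}(dx^2+h_x),
\end{equation}
and the condition on the Ricci tensor is equivalent to
\begin{equation}\label{expansion}
h_x=h\exp(a_x[h])+x^n\kappa+O(x^{n+1}),\qquad \tr_h\kappa=0 .
\end{equation}
Here $a_x[h]=\sum_{0<2j<n}x^{2j}a^{(j)}[h]$, and the $a^{(j)}[h]$ are natural
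self-adjoint endomorphisms of $TM$. They vanish for flat $h$, and
$a_{cx}[c^2h]=a_x[h]$ for constant $c>0$. With traces and norms taken in $h_x$, we
have
\begin{equation}\label{lap}
\Delta_g=-(x\pa_x)^2+\bigl(n-\tfrac x2\tr h_x'\bigr)x\pa_x+x^2\Delta_{h_x},
\end{equation}
and if $\Ric(g)=-ng$ then
\begin{equation}\label{ein}
\begin{gathered}
xh_x''+(1-n)h_x'-(\tr h_x')h_x-xh_x'h_x^{-1}h_x'+\tfrac x2(\tr h_x')h_x'
=2x\Ric(h_x),\\
\tr(h_x''-x^{-1}h_x')=\tfrac12|h_x'|^2 .
\end{gathered}
\end{equation}

We call $g$ a \emph{Poincar\'e metric} if either $X$ is compact and connected, or
$X=M\times[0,\infty)$ and \eqref{normal} holds globally, for some representative,
with $h_x$ independent of $x$ for large $x$. In the second case $g$ has a
\emph{cusp}. Defining functions are extended positively to the interior so as to
equal this coordinate far out in the cusp. The renormalized volume $V(g)$ is the
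constant term in the expansion of $\vol_g\{x>\ep\}$. The metrics of \cite{FG1}
have $\kappa=0$, while Einstein metrics in general do not.

A smooth function $u$ is \emph{even to order $n$} if its Taylor series in $x$ has
no odd power below $x^n$. We write $[u]_n$ for the coefficient of $x^n$. If
$(\hat x,\hat y)$ are the collar coordinates of $\hat h=e^{2\Up}h$, then
$\hat x/x=e^\Up$ on $M$, and $\hat x/x$ and $\hat y$ contain no odd power of $x$
through order $n$; see \cite[Lemma 2.2]{G}, \cite[Lemma 2.1]{Gu}.

We shall use the following published results.

\begin{proposition}[\cite{GL}, \cite{CGJQ}]\label{unique}
Each metric on $S^n$ which is sufficiently $C^6$-close to $h_0$ is the conformal
infinity of a conformally compact Einstein manifold. This filling is unique up to
isometries fixing the boundary.
\end{proposition}

\begin{proposition}\label{scalar}
{\rm (a)} {\rm (\cite{SY}, \cite{LUY}, \cite{CL})} A conformal immersion into
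$S^n$ of a complete $n$-manifold of nonnegative scalar curvature is injective.

{\rm (b)} {\rm (\cite{GrL})} A metric of nonnegative scalar curvature on the torus
$T^n$ is flat.
\end{proposition}

\section{Analytic Considerations}\label{analytic}

A family of Poincar\'e metrics on a fixed $X$ is \emph{smooth} if $x^2g$ is
jointly smooth, \eqref{normal} holds in a fixed collar, and any cusp begins at a
locally bounded value of $x$. For compact $X$ and even $h_x$, the existence
statement and (i) below are in \cite{FG1}, \cite{GZ}. Part (iii) goes back to
\cite{JS}. We give a direct proof, since we need cusps and parameters.

\begin{theorem}\label{bvp}
Let $g$ be a Poincar\'e metric and $h$ a representative of its conformal infinity.
Each $f\in\CI(M)$ has a unique bounded harmonic extension $u_f\in\CI(X)$. There is
a unique solution of $\Delta_gU=n$ such that $U-\log x$ is bounded, smooth on $X$,
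and zero on $M$. Set
$$
P^g_hf=k_n[u_f]_n,\qquad Q^g_h=k_n[U-\log x]_n .
$$
\begin{itemize}
\item[(i)] This pair satisfies {\rm (Q1)}, {\rm (Q2)} and
$\int_MQ^g_h\,dv_h=k_nV(g)$.
\item[(ii)] A smooth family of Poincar\'e metrics gives a smooth family of pairs.
\item[(iii)] If $\tilde g$ is a second Poincar\'e metric for $[h]$, then
$P^g_h-P_h^{\tilde g}$ has order at most $0$. Its symbol of order $0$ is
$\mu_n(\kappa-\tilde\kappa)(\xi,\xi)/|\xi|^2$, with a constant $\mu_n\neq0$.
\end{itemize}
\end{theorem}

Put $D=x\pa_x$. Let $\cA^\delta$ be the space of functions of $(t,x,y)$, $x>0$,
all of whose derivatives under $D,\pa_y,\pa_t$ are $O(x^\delta)$, locally
uniformly in $t$. Two integrations give the following fact.
\begin{itemize}
\item[$(*)$] Let $m$ be a positive integer and let $\delta,\delta'>0$ be
non-integers. Suppose $u\in\cA^{\delta}$, and $D(D-m)u$ is, modulo
$\cA^{\delta'}$, a polynomial in $x$ with smooth coefficients and with no $x^0$ or
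$x^m$ term. Then $u$ is a polynomial in $x$ modulo $\cA^{\delta'}$.
\end{itemize}
A function which is a polynomial modulo every $\cA^{\delta'}$ is smooth up to
$x=0$.

\begin{lemma}\label{solve}
Suppose $E\in\CI(X)$ has compact support, vanishes on $M$, and contains no odd
power of $x$ below $x^{n+2}$. For $f\in\CI(M)$ there is a unique bounded
$u\in\CI(X)$ with $\Delta_gu=E$ and $u|_M=f$. It is even to order $n$, and it is
jointly smooth when $g,E,f$ vary in a smooth family.
\end{lemma}

\begin{proof}
By \eqref{lap}, $\Delta_g(cx^j)=j(n-j)cx^j+O(x^{j+2})$ for $c\in\CI(M)$. Since
$\tr_h\kappa=0$, the function $x\tr h_x'$ has no odd power below $x^{n+2}$. The
same is then true of $\Delta_gu$ whenever $u$ is even to order $n$. So there is no
obstruction at $j=n$, formal solutions exist, and they are even to order $n$. By
Borel's lemma we may assume that $f=0$ and $E=O(x^\infty)$.

Let $\cH$ be the completion, in the norm $\|dw\|_{L^2(g)}$, of the smooth
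functions with compact support in the interior. For $w$ vanishing near $x=0$ and
$0<b\leq\infty$ we have Hardy's inequality
$$
\int_0^b x^{-n-1}w^2\,dx\leq \frac4{n^2}\int_0^bx^{1-n}(\pa_xw)^2\,dx .
$$
Together with the Poincar\'e inequality on a compact set, it gives
$\cH\subset L^2(g)$. The Lax--Milgram lemma now gives a solution $u\in\cH$, smooth
in $t$ with values in $\cH$.

Extend vector fields on $M$ to the collar and cut them off in $x$. Pulling back
the problem by compositions of their flows gives another smooth family of coercive
problems on $\cH$. Differentiating in the flow parameters shows that all
derivatives of $u$ in $t$ and along these fields lie in $\cH$. The equation
controls the higher $D$-derivatives, so $u\in\cA^{n/2}$ by Sobolev embedding. Now
apply $(*)$ repeatedly to
$$
D(D-n)u=x^2\Delta_{h_x}u-\tfrac x2(\tr h_x')Du-E .
$$
The polynomial part of $u$ starts at $x^n$ and that of the right side at
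$x^{n+2}$. Hence $u$ is $x^n$ times a jointly smooth function.

In a cusp, separation of variables shows that a harmonic function which is bounded
or has finite energy tends exponentially to a constant. So $u$ is bounded, and the
cusp contributes nothing to Green's identity. The difference of two solutions is
$O(x^n)$, and Green's identity shows that it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bvp}]
Lemma~\ref{solve}, with $E=0$ and with $E=n-\Delta_g\log x$, gives $u_f$ and $U$,
and shows that $Q$ is smooth in families. Clearly $P1=0$. As in \cite{FG1}, the
constant terms as $\ep\to0$ in
$$
\ep^{1-n}\!\int_{x=\ep}(u_{f_1}\pa_xu_{f_2}-u_{f_2}\pa_xu_{f_1})\,dv_{h_\ep}=0,
\quad
\ep^{1-n}\!\int_{x=\ep}\pa_xU\,dv_{h_\ep}=n\vol_g\{x>\ep\}
$$
give self-adjointness and the formula for $V$. Also $\hat U-U=u_\Up$, and taking
$x^n$ coefficients gives \eqref{law}.

It remains to find the symbol of $P$. Work in coordinates on $M$, put
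$\lambda=|\xi|_h$, and give $\xi$ and $\pa_x$ degree $1$ and $x$ degree $-1$. The
leading part of $x^{-2}\Delta_g$ is then
$$
L_0=-\pa_x^2+(n-1)x^{-1}\pa_x+\lambda^2 .
$$
We seek a symbol $q\sim\sum q_j$ for $f\mapsto u_f$, in which $q_j$ has degree $-j$
and is $e^{-x\lambda}$ times a polynomial in $x$. We have
$$
xL_0(x^me^{-x\lambda})
=\bigl[m(n-m)x^{m-1}+(2m-n+1)\lambda x^m\bigr]e^{-x\lambda}.
$$
On polynomials of degree at most $N$, where $N\geq n$, this map is triangular with
one zero on the diagonal. Its kernel is therefore spanned by
$$
q_0=\beta(x\lambda),\qquad
\beta(r)=\frac{2^{1-n/2}}{\Gamma(n/2)}\,r^{n/2}K_{n/2}(r),
$$
for which $\beta(0)=1$ and $[q_0]_n=\lambda^n/k_n$, and its range has codimension
one. Solvability of $L_0q=E$ in formal power series is one linear condition on
$E$, and it fails for $E=x^{n-2}e^{-x\lambda}$. So this condition characterizes
the range. It holds if $E$ is even to order $n$, and then the solutions are even
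to order $n$.

The equation for $q_j$, $j\geq1$, is $L_0q_j=E_j$, $q_j|_{x=0}=0$, where $E_j$ is
computed from $q_0,\dots,q_{j-1}$. By induction and the parity observation in
Lemma~\ref{solve}, $E_j$ is even to order $n$. So there is a unique solution of
the required form, smooth in $(t,y,\xi)$ for $\xi\neq0$. Uniformly in $x\geq0$,
$$
x^i\pa_x^l\pa_\xi^\alpha q_j=O(|\xi|^{l-i-j-|\alpha|}),
$$
and likewise after differentiation in $t$ and $y$. Asymptotic summation, a
partition of unity and a cutoff in $x$ produce an operator $K:\CI(M)\to\CI(X)$
such that $Kf$ is even to order $n$, and $\Delta_gKf$ and $Kf|_M-f$ are given by
jointly smooth kernels. Apply Lemma~\ref{solve} to these kernels, with the second
variable as a parameter. It follows that $f\mapsto u_f-Kf$ has a jointly smooth
kernel. Thus $P$ is a smooth family of classical operators with symbol
$k_n\sum[q_j]_n$. This proves (i) and (ii).

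By \eqref{expansion}, $q_j=\tilde q_j$ for $j<n$, while $d=q_n-\tilde q_n$
satisfies
$$
L_0d=x^n(\kappa-\tilde\kappa)(\xi,\xi)\,q_0,\qquad d=O(x^n).
$$
Multiplying by $x^{1-n}q_0$ and integrating by parts gives
$$
n[d]_n=\lambda^{-2}(\kappa-\tilde\kappa)(\xi,\xi)\int_0^\infty r\beta(r)^2\,dr,
$$
which proves (iii).
\end{proof}

To apply this to Einstein metrics we need their dependence on $h$ to be smooth up
to the boundary.

\begin{proposition}\label{smoothE}
There is $\ep_0>0$ such that, for $\|h-h_0\|_{C^6}<2\ep_0$, the Einstein fillings
of Proposition~\ref{unique} form smooth families of Poincar\'e metrics when $h$
varies smoothly. The derivative of $h\mapsto\kappa$ at $h_0$ is not zero.
\end{proposition}

\begin{proof}
We recall the construction in \cite{GL}, \cite{Bi}, \cite{L}. Let $g_0$ be the
hyperbolic metric, with $h_x=(1-x^2/4)^2h_0$. Let
$g_h=g_0+\chi(x)x^{-2}(h-h_0)$, where $\chi$ cuts off to a collar. For $g=g_h+r$
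one solves
$$
\Ric(g)+ng+\delta_g^*\bigl(\delta_{g_h}g+\tfrac12d\tr_{g_h}g\bigr)=0,
\qquad r\in x^{3/2}C^{3,\alpha}(g_0).
$$
The linearization in $r$ at $(h_0,0)$ is an isomorphism onto
$x^{3/2}C^{1,\alpha}(g_0)$, and small solutions are Einstein. By the implicit
function theorem, $h\mapsto r(h)$ is a smooth $O(n+1)$-equivariant map on a
$C^6$-neighborhood of $h_0$.

For a smooth family $h_t$ and $\gamma\in O(n+1)$, the map
$(t,\gamma)\mapsto\gamma^*r(h_t)=r(\gamma^*h_t)$ is therefore smooth. So all
derivatives of $r$ in $t$ and along rotations lie in $x^{3/2}C^{3,\alpha}$. The
equation controls the higher $D$-derivatives, and so $x^2g=dx^2+h$ modulo
$\cA^{3/2}$. The defining function $xe^\omega$ of the normal form is found from
$|dx+x\,d\omega|_{x^2g}=1$. This equation has the form
$\pa_x\omega=H(t,x,y,\pa_y\omega)$, with $H$ of class $\cA^{1/2}$ and smooth in its
last argument. Integrating its characteristics in $x$, and then the gradient lines
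of $xe^\omega$, puts $g$ in the form \eqref{normal} with $u=h_x-h\in\cA^{3/2}$. We
use these collars, extended by cutoff, to identify the fillings with a fixed
manifold.

The trace-free part of the first equation in \eqref{ein}, and the second equation,
read
$$
D(D-n)\tf_hu=2x^2\tf_h\Ric(h+u)+N_1,\qquad D(D-2)\tr_hu=N_2,
$$
where $N_1,N_2$ are at least quadratic in $u,Du,D^2u$. Each use of $(*)$ gains one
order in the expansion of $u$. There is no $x^2$ term in $N_2$, since
$N_2\in\cA^3$. Inductively $u$ has no odd power below $x^n$, so there is no $x^n$
term on the right of the first equation. Hence $h_x$ is jointly smooth.

Finally, let $\sigma\neq0$ be a transverse trace-free tensor on $S^n$ with
$(\nabla^*\nabla+2)\sigma=l(l+n-1)\sigma$; these exist for each $l\geq2$. For
$\dot h_x=(1-x^2/4)^2\phi(x)\sigma$, the linearized Einstein equation is the
radial equation for harmonic functions of degree $l$ on hyperbolic space. Take the
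solution which is regular at the center and has $\phi(0)=1$. The resulting
$\dot g$ and the variation of $g_h$ are both transverse and trace-free, and they
differ by $O(x^2)$. So $\dot g$ solves the linearized gauged problem, and is the
derivative of our family in the direction $\sigma$. It is already in normal form,
whence $\dot\kappa=[\phi]_n\sigma$. The number $k_n[\phi]_n$ is the eigenvalue of
$P$ on spherical harmonics of degree $l$, which is
$l(l+1)\cdots(l+n-1)\neq0$; see \cite{B}.
\end{proof}

\section{Conformal Considerations}\label{scale}

Let $A$ be the Schouten tensor, $J$ its trace, and $T=A+(J/n)I$, regarded as an
endomorphism. For $n>3$ let $\cW$ be the squared norm of the Weyl tensor and put
$p=2$. For $n=3$ let $\cW$ be the squared norm of the Cotton tensor and put $p=3$.
Then $\cW_{e^{-2w}h}=e^{2pw}\cW_h$. The parity of $n$ plays no role in this
section.

\begin{theorem}\label{canon}
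The class $[h]$ contains a metric $h_*$ satisfying
\begin{equation}\label{star}
\tfrac1n\tr e^{-T}=e^{1-\cW}
\end{equation}
if and only if it contains no metric of constant nonnegative sectional curvature.
The solution is unique. The map $h\mapsto h_*$ is defined on an open set, is
continuous, is smooth in families, and commutes with finite coverings.
\end{theorem}

The term $\cW$ plays the part of the source term in the Lichnerowicz equation;
compare \cite{I}. For symmetric $Y$ put $F(Y)=-\log(\frac1n\tr e^{-Y})$. This
function is concave, $F(0)=0$, and its gradient $\rho=e^{-Y}/\tr e^{-Y}$ is
positive with trace $1$. If $Y_{\min}$ is the least eigenvalue of $Y$, then
\begin{equation}\label{F}
\begin{gathered}
Y_{\min}\leq F(Y)\leq\min\{Y_{\min}+\log n,\ \tfrac1n\tr Y\},\\
0\leq F(Y)-\tr(\rho Y)\leq\log n .
\end{gathered}
\end{equation}
Equation \eqref{star} says that $\Phi(h_*)=0$, where $\Phi=F(T)-\cW+1$. The tensor
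$T$ of $e^{-2w}h$ is $e^{2w}T[w]$, where
\begin{equation}\label{Tw}
T[w]=A[w]+\tfrac1n(\tr A[w])I,\quad
A[w]=A+\nabla^2w+dw\otimes dw-\tfrac12|dw|^2I .
\end{equation}

\begin{lemma}\label{compare}
Let $h_1,h_2$ be conformal metrics with $\Phi(h_1)\geq0\geq\Phi(h_2)$. Then
$h_1\geq h_2$ at each local minimum of $h_1/h_2$.
\end{lemma}

\begin{proof}
Let $\lambda=h_2/h_1$ at this point. By \eqref{Tw}, $T_1\leq\lambda T_2$ there. If
$\lambda>1$, concavity gives $F(\lambda T_2)\leq\lambda F(T_2)$, and so
$0\leq\Phi(h_1)\leq\lambda(F(T_2)-\cW_2)+1\leq1-\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{barrier}
Suppose $[h]$ contains no metric of constant nonnegative curvature. Then there is
$c>0$ such that $h_1\geq ch$ for all $h_1\in[h]$ with $\Phi(h_1)\geq0$.
\end{lemma}

\begin{proof}
If $[h]$ contains a metric with $\Phi<0$, this follows from Lemma~\ref{compare}.
Suppose $\cW\not\equiv0$. Choose $a\in\R$ so that $\Delta v=J+1-a\cW$ is solvable,
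and put $w=v+b$. Since $F(T)\leq2J/n$ and $p>1$, for a large constant $b$ we have
\begin{equation}\label{super}
\Phi(e^{-2w}h)\leq\tfrac2ne^{2w}(a\cW-1)-e^{2pw}\cW+1<0 .
\end{equation}
Small multiples of a metric of negative scalar curvature also have $\Phi<0$.

There remains the case in which $[h]$ is conformally flat and contains a metric of
nonnegative scalar curvature. By Proposition~\ref{scalar}(a), the universal cover
is a domain $S^n\setminus\Lambda$ on which $\pi_1(M)$ acts by M\"obius maps. If
$\Lambda$ were empty, the group would be finite and would preserve a round metric.
If $\Lambda$ were a point, the group would act freely by similarities of $\R^n$,
hence by isometries. So $\Lambda$ has at least two points.

For distinct $a,b\in\Lambda$ consider, in terms of chordal distance,
$$
h_{ab}=\frac{|a-b|^2}{|y-a|^2|y-b|^2}\,h_0 .
$$
This is the cylinder $S^{n-1}\times\R$, on which $T_{\min}=-1/n$. By \eqref{F}
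there is $\delta=\delta(n)>0$ with $\Phi(\delta h_{ab})\leq0$. The pointwise
maximum $h_\Lambda=\max_{a,b}h_{ab}$ is Ferrand's metric \cite{F}. It is
continuous and descends to $M$. At a minimum of $h_1/h_\Lambda$, choose $a,b$
attaining the maximum. Then $h_1/h_{ab}$ has a local minimum there, and
Lemma~\ref{compare} gives $h_1\geq\delta h_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{canon}]
Uniqueness follows from Lemma~\ref{compare}. If $h$ has constant nonnegative
curvature, then $\Phi(ch)>0$ for all $c>0$. A solution would satisfy $h_*\leq ch$
for all $c$, so none exists.

Otherwise, multiply $h$ by a large constant so that $E=T+(1-\cW)I\geq0$. For
$0\leq\tau\leq1$ consider
\begin{equation}\label{path}
F(Y)-e^{2pw}\cW+1=0,\qquad Y=e^{2w}(T[w]-\tau E).
\end{equation}
For $\tau=1$ a solution is $w=0$, and $\tau=0$ is \eqref{star}. The linearization
has second order coefficients $\rho+I/n$, so it is uniformly elliptic. At a
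solution its zeroth order coefficient is $2\tr(\rho Y)-2pe^{2pw}\cW\leq-2$, by
\eqref{F}. It is therefore invertible, and we need only a priori estimates.

Since $E\geq0$ we have $\Phi(e^{-2w}h)\geq0$, so Lemma~\ref{barrier} bounds $w$
above. At a minimum of $w$, \eqref{path} gives $1\leq C(e^{2w}+e^{2pw})$, which
bounds $w$ below. By \eqref{F}, $T[w]\geq-CI$. Taking the trace, with
$N=\tr\nabla^2w$, gives
\begin{equation}\label{trace}
N\geq\tfrac{n-2}2|dw|^2-C .
\end{equation}

Following S.~Chen \cite{C}, consider a maximum point $y_0$ of $N+|dw|^2$. Extend
$\rho(y_0)$ by radial parallel transport. Let $s\in[0,\log n]$ be the value of
$F(Y)-\tr(\rho Y)$ at $y_0$. By concavity $F(Y)\leq\tr(\rho Y)+s$ nearby, so
$$
\psi=\tr\bigl(\rho(T[w]-\tau E)\bigr)+(1+s)e^{-2w}-e^{2(p-1)w}\cW
$$
is nonnegative and vanishes at $y_0$. With $b=\rho+I/n$, which has trace $2$,
$$
\psi=b^{ij}(w_{ij}+w_iw_j)-|dw|^2+\gamma(y,w),
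$$
where $\gamma$ is bounded in $C^2$. Put
$L=b^{ij}\nabla_i\nabla_j+2(b^{ij}w_i-w^j)\nabla_j$. At $y_0$, the relations
$d\psi=0$ and $\tr\nabla^2\psi\geq0$ give respectively
\begin{align*}
L|dw|^2&\geq2b^{ij}w_{ik}w_j{}^k-C(1+|dw|^2),\\
LN&\geq2|\nabla^2w|^2-2b^{ij}w_{ik}w_j{}^k-C(1+|dw|^2+|\nabla^2w|).
\end{align*}
Adding these and using \eqref{trace}, we get
$0\geq2|\nabla^2w|^2-C(1+|\nabla^2w|)$ at $y_0$. Hence $N+|dw|^2\leq C$
everywhere, and \eqref{trace} bounds $N$ and $dw$. Since $T[w]$ is bounded below
and has bounded trace, $w$ is bounded in $C^2$. The Evans--Krylov theorem
\cite[Theorem 17.14]{GT} and Schauder estimates bound all derivatives. So
\eqref{path} is solvable for $\tau=0$. The remaining assertions follow from the
implicit function theorem and uniqueness.
\end{proof}

\section{Global Considerations}\label{global}

We can now remove the filling from the definition of $Q$.

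\begin{theorem}\label{main}
In every odd dimension $n\geq3$ there is an intrinsic $Q$-curvature. It can be
chosen to have the following further properties.
\begin{itemize}
\item[(a)] If $M$ is not covered by $S^n$, then $(P_h,Q_h)=(P_h^g,Q_h^g)$ for a
Poincar\'e metric $g$ with a cusp which is determined by $[h]$. In particular
$\int_MQ_h\,dv_h=k_nV(g)$.
\item[(b)] On $S^n$, the pair is a convex combination of the pairs of at most two
Poincar\'e metrics, with metrics and weights determined by $[h]$. For $h$ near
$h_0$ it is the pair of the Einstein filling.
\item[(c)] If $h$ is flat, then $Q_h=0$ and $P_h=\Delta_h^{n/2}$.
\item[(d)] For every Poincar\'e metric $g$ of $[h]$, the operator $P_h-P_h^g$ has
order at most $0$.
\end{itemize}
\end{theorem}

We first construct the cutoff functions. Fix a smooth $\eta:[0,\infty]\to[0,1]$
equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty]$. For $f\in\CI(M)$ set
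$$
\Xi_h(f)=\eta\Bigl(\frac1{\vol(M,h)}\int_M\max(f,0)^{-n}\,dv_h\Bigr).
$$
If $\min f\leq0$ the integral is infinite, because a smooth nonnegative function
vanishes to second order at a zero. By Fatou's lemma, $\Xi$ then vanishes in a
neighborhood of $(h,f)$. Thus $\Xi$ is smooth in families. It equals $1$ when $f$
is near $1$, and it is unchanged by passing to a finite cover.

In the next two lemmas, the space of metrics on $S^n$ has the $\CI$ topology. A
function on it is \emph{smooth} if it is continuous and smooth along families, and
\emph{invariant} if it is unchanged by diffeomorphisms.

\begin{lemma}\label{bump}
Let $\cO$ be an invariant open set of metrics on $S^n$ and let $h_1\in\cO$. There
is a smooth invariant $\varphi\geq0$ with $\varphi(h_1)>0$ and with closed support
contained in $\cO$.
\end{lemma}

\begin{proof}
Choose $\nu$ outside the spectrum of $\Delta_{h_1}$, so large that an orthonormal
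basis of the eigenfunctions with eigenvalue below $\nu$ gives an embedding
$\iota_1:S^n\to\R^N$. Let $\varpi$ be the projection from a tubular neighborhood
of the image back to $S^n$. Let $\zeta\in C_c^\infty(\R^N)$ be supported in this
neighborhood and equal to $1$ on the image. Let $b\in C_c^\infty(\R)$ be
nonnegative, with $b(\nu)=4$ and with support disjoint from the spectrum of
$\Delta_{h_1}$. The function $\eta(\tr b(\Delta_h))$ is smooth, and it vanishes
near each $h$ having $\nu$ as an eigenvalue.

Set $\varphi(h)=0$ unless $\nu$ is not an eigenvalue of $\Delta_h$ and exactly $N$
eigenvalues lie below it. In that case each orthonormal basis of the corresponding
spectral subspace is a map $\iota:S^n\to\R^N$, and we set
$$
\varphi(h)=\eta(\tr b(\Delta_h))\int\Xi_h(\zeta\circ\iota)\,
\Xi_h\Bigl(1-m\sum_{l\leq m}
\bigl|\nabla^l\bigl((\varpi\circ\iota)^*h_1-h\bigr)\bigr|_h^2\Bigr)\,d\iota .
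$$
Here $d\iota$ is Haar measure on the bases, and the integrand is zero where its
first factor is. This function is smooth, invariant, and positive at $h_1$. If $h$
is in its support, then by compactness of $O(N)$ both arguments of $\Xi_h$ are
everywhere positive for some $\iota$. For large $m$, the map $\varpi\circ\iota$ is
then a local diffeomorphism of $S^n$, hence a diffeomorphism, and it carries $h$
into a prescribed neighborhood of $h_1$. So $h\in\cO$ if $m$ is large enough.
\end{proof}

Let $\cU$ and $\cU_1$ be the sets obtained by applying all diffeomorphisms and
conformal changes to $\{\|h-h_0\|_{C^6}<2\ep_0\}$ and
$\{\|h-h_0\|_{C^9}<\ep_0\}$ respectively.

\begin{lemma}\label{cutoff}
There is a smooth invariant function $\theta$ with values in $[0,1]$, depending
only on $[h]$, which equals $1$ on $\cU_1$ and has support in $\cU$.
\end{lemma}

\begin{proof}
We first show that $\overline{\cU_1}\subset\cU$. Suppose $h_j\to h$ and
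$e^{2v_j}h_j=\phi_j^*h_j'$, with $\|h_j'-h_0\|_{C^9}<\ep_0$. If $h$ is conformally
flat, then $h\in\cU_1$ by Kuiper's theorem. Otherwise, pass to a subsequence with
$h_j'\to h'$ in $C^8$. The conformal invariant $\int\cW^{n/(2p)}dv$ takes the same
value on $h$ and $h'$, so $\cW\not\equiv0$ for both. The strict inequality
\eqref{super} persists under $C^3$-small changes of the metric, as does $\Phi>0$
for a large constant multiple. By Lemma~\ref{compare}, $(h_j)_*/h_j$ and
$(h_j')_*/h_j'$ are bounded above and below by positive constants. Since
$(h_j)_*=\phi_j^*(h_j')_*$, the $v_j$ are bounded.

The equation for the change of scalar curvature now bounds $v_j$ in
$C^{1,\alpha}$. The transformation law for Christoffel symbols under the isometry
$\phi_j$ then bounds $\phi_j^{\pm1}$ in $C^{2,\alpha}$. Alternating these two steps
bounds $v_j$ and $\phi_j^{\pm1}$ in $C^7$. Hence
$$
(\phi_j)_*(e^{2v_j}h)-h_j'=(\phi_j)_*\bigl(e^{2v_j}(h-h_j)\bigr)\to0
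\quad\text{in }C^6,
$$
and $h\in\cU$.

Let $\mathcal M'$ be the set of metrics whose class is not round. For each
$h\in\mathcal M'$ apply Lemma~\ref{bump} at $h_*$, with $\cO$ equal to $\cU$ or to
the complement of $\overline{\cU_1}$, and compose the result with the map
$h\mapsto h_*$. Since $\mathcal M'$ is second countable, the sets where countably
many of these functions $\varphi_1,\varphi_2,\dots$ are positive cover
$\mathcal M'$. The functions $\psi_j=\varphi_j\prod_{i<j}\eta(j\varphi_i)$ form a
locally finite family with positive sum. Let $\theta$ be the sum of those $\psi_j$
for which $\cO=\cU$, divided by $\sum\psi_j$. It equals $1$ on
$\cU_1\cap\mathcal M'$, and we extend it by $1$ to the round classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Divide manifolds into those covered by $S^n$, those finitely covered by $T^n$, and
the rest. Finite coverings respect this division, so we may treat the three kinds
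separately. In each case (Q1), (Q2) and (d) follow from Theorem~\ref{bvp}. By
(Q2), it suffices to check (Q4) for one smoothly varying representative.

\smallskip
\emph{Manifolds covered by neither $S^n$ nor $T^n$.} These carry no metric of
constant nonnegative curvature, so $h_*$ always exists. Define
\begin{equation}\label{cusp}
g^C=x^{-2}\bigl(dx^2+h_*\exp(\eta(x^2)a_x[h_*])\bigr)
\quad\text{on }M\times(0,\infty).
\end{equation}
This is a Poincar\'e metric with a cusp. By Theorem~\ref{canon} it depends only on
$[h]$, is smooth in families, and commutes with coverings. We take its pair. Then
(Q3) follows from the uniqueness in Theorem~\ref{bvp}, and (Q4) from part (ii) of
that theorem.

\smallskip
\emph{The sphere.} By Proposition~\ref{unique}, each class in $\cU$ has a
well-defined Einstein filling $g^E$, natural under diffeomorphisms. By
Proposition~\ref{smoothE}, its pair $(P^E,Q^E)$ is smooth in families. The pair
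$(P^C,Q^C)$ of \eqref{cusp} is defined off the round classes. With $\theta$ from
Lemma~\ref{cutoff}, put
$$
(P,Q)=\theta\,(P^E,Q^E)+(1-\theta)(P^C,Q^C).
$$
This is smooth and natural under diffeomorphisms, and it satisfies (b). If $M$ is
covered by $S^n$, the pair of the lifted metric is invariant under deck
transformations. It therefore descends to $M$, and (Q3) holds by construction.

\smallskip
\emph{The torus.} By Proposition~\ref{scalar}(b), every class on $T^n$ has
nonpositive Yamabe constant. So it contains a metric $h$ of constant scalar
curvature $R\leq0$, unique up to scale, and $R=0$ only if $h$ is flat. With the
volume normalized, $h$ is smooth in families by the implicit function theorem,
since the map
$$
(v,c)\mapsto\Bigl(2(n-1)\Delta v-2Rv-c,\ \int v\,dv_h\Bigr)
$$
is invertible when $R\leq0$.

Let $\omega_1,\dots,\omega_n$ be a basis of the harmonic $1$-forms, orthonormal
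for the $L^2$ product divided by the volume. Put
$$
e=\sum\omega_i^2,\qquad \theta=\Xi_h\bigl(\det(h^{-1}e)\bigr).
$$
Then $\theta=1$ near flat metrics. On the open set where $\det(h^{-1}e)>0$, which
contains the support of $\theta$, the tensor $e$ is a flat metric. There write
$h=e\exp\ell$, and define
$$
h^{(x)}=e\exp\bigl(\eta(x^2\Delta_e)\ell\bigr),\qquad
h_x^1=h^{(x)}\exp\bigl(a_x[h^{(x)}]\bigr),
$$
where $\Delta_e$ acts on components in the coframe $\omega_i$. Fourier series in
the coordinates $\int\omega_i$ show that $h^{(x)}$ is jointly smooth for $x\geq0$
and equals $h+O(x^\infty)$. For large $x$ only the constant Fourier mode survives.
Then $h^{(x)}$ is flat and independent of $x$, and $h_x^1=h^{(x)}$.

For $R<0$ put $h_x^2=h\exp(\eta(|R|x^2)a_x[h])$, and let
$$
g=x^{-2}\bigl(dx^2+\theta h_x^1+(1-\theta)h_x^2\bigr).
$$
This is a Poincar\'e metric with a cusp. It is smooth in families, including at
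flat metrics, near which $h_x^2$ does not enter. Replacing $h$ by $c^2h$ changes
$g$ only by the substitution $x\mapsto cx$, so the normalization of the volume is
immaterial. On a covering torus all harmonic $1$-forms are pullbacks, so the
construction commutes with coverings between tori.

If $M$ is finitely covered by $T^n$, then $g$ descends from a regular covering
torus. Passing to a common cover shows that the result is independent of this
torus and satisfies (Q3). For flat $h$ we obtain $g=x^{-2}(dx^2+h)$. Then
$U=\log x$ and $u_f=\beta(x\sqrt{\Delta_h})f$, which gives (c).
\end{proof}

Properties (Q1)--(Q4) do not determine $Q$. On manifolds covered by neither $S^n$
nor $T^n$, for instance, one may add a constant multiple of $dv_{h_*}/dv_h$. We do
not know whether an intrinsic $Q$-curvature can depend real-analytically on all
metrics.

\section{Rigidity Considerations}\label{rigid}

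At the round sphere there is no such freedom, even to first order. The next
theorem is a counterpart of a principle in conformal field theory: the three-point
function of the stress tensor and two scalars is fixed by the two-point function
of the scalars \cite{OP}.

\begin{theorem}\label{first}
Let $(P,Q)$ be any intrinsic $Q$-curvature and let $h_t$ be a smooth curve of
metrics on $S^n$ through $h_0$. Then $P_{h_t}-P^E_{h_t}$ and $Q_{h_t}-Q^E_{h_t}$
vanish at $t=0$, together with their first derivatives in $t$.
\end{theorem}

Let $G$ be the conformal group of $S^n$. Variations of $[h_0]$ are fields $\sigma$
of trace-free symmetric endomorphisms, on which $G$ acts by pullback.

\begin{lemma}\label{nomap}
Let $y\in S^n$ and $m\geq0$. Let $\ell$ be a continuous linear map from such fields
to $S^mT_y\otimes|\Lambda^nT_y^*|$ which is equivariant under the stabilizer of $y$
in $G$. Then $\ell=0$.
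\end{lemma}

\begin{proof}
Identify $S^n\setminus\{y\}$ with $\R^n$. Translations act trivially on $T_y$. So
for $\sigma$ with compact support in $\R^n$ we have $\ell(\sigma)=c(\int\sigma)$,
with $c$ linear and $O(n)$-equivariant. The dilation with derivative $\lambda$ at
$y$ multiplies $\int\sigma$ by $\lambda^n$, and it acts on the target by
$\lambda^{n-m}$. So $c=0$ unless $m=0$. If $m=0$, then $c=0$ because $\int\sigma$
is trace-free.

Thus $\ell$ is supported at $y$, and is a combination of the $\pa^\alpha\sigma(y)$
in stereographic coordinates centered at $y$. Dilations force $|\alpha|=n-m$. The
reflection $-I$ then gives $(-1)^{n-m}\ell=(-1)^m\ell$, and $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Multiply by $dv_h$, so that $Q$ is a density and $P$ maps functions to densities
and depends only on $[h]$. At $h_0$, the operator $P-P^E$ commutes with $G$ and
has order less than $n$. A dilation fixing $y$ multiplies a leading symbol of
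degree $m<n$ at $y$ by $\lambda^{n-m}$. So all homogeneous symbols vanish, and the
kernel is a smooth invariant density on $S^n\times S^n$. Off the diagonal it is a
multiple of $|y-z|^{-2n}$, so it is zero. By (Q2) and (Q3), $Q-Q^E$ is then a
smooth $G$-invariant density on $S^n$, and is also zero.

Let $\dot P(\sigma)$ be the derivative of $P-P^E$ at $h_0$ in the direction
$\sigma$. By (Q4), it depends only on $\sigma$, is linear, and takes smooth curves
to smooth curves. The values of its symbols, and of its kernel off the diagonal,
are therefore continuous in $\sigma$ \cite[2.11]{KM}. It is $G$-equivariant. It
vanishes when $\sigma$ is the trace-free part of a Lie derivative of $h_0$, since
$P=P^E$ on all round classes.

Let $y,z$ be antipodal, and let $r$ be the distance from $y$. The kernel
$\dot P(\sigma)(y,z)$ is unchanged by averaging $\sigma$ over the group $O(n)$
fixing $y$ and $z$. An $O(n)$-invariant $\sigma$ has the form $b(r)(dr^2-h_0/n)$,
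where $b$ is even and vanishes at each pole. This is the trace-free part of the Lie
derivative of $h_0$ along the smooth field $c(r)\sin r\,\pa_r$, where
$c'=b/(2\sin r)$. Hence $\dot P(\sigma)(y,z)=0$. Since $G$ is transitive on pairs
of distinct points, each $\dot P(\sigma)$ is a differential operator, of order at
most $n$. If $m$ were the largest order occurring, the symbol of order $m$ at a
suitable point would contradict Lemma~\ref{nomap}. So $\dot P=0$.

By (Q2), the derivative of $Q-Q^E$ now depends only on the variation $\sigma$ of
the conformal class, and it is $G$-equivariant. It vanishes by Lemma~\ref{nomap}
with $m=0$.
\end{proof}

It follows that Theorem~\ref{main}(d) is sharp, and that the evenness assumed in
\cite{FG1} has to be given up.

\begin{theorem}\label{sharp}
There is no intrinsic $Q$-curvature such that, for all $h$ near $h_0$, the operator
$P_h-P_h^g$ has negative order for a Poincar\'e metric $g$ with $\kappa=0$. In
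particular, no choice of even Poincar\'e metrics, or of convex combinations of
their pairs, gives an intrinsic $Q$-curvature.
\end{theorem}

\begin{proof}
By Theorem~\ref{bvp}(iii), $P_h-P_h^E$ would have order at most $0$, with symbol
$-\mu_n\kappa^E(\xi,\xi)/|\xi|^2$, where $\kappa^E$ is the coefficient for the
Einstein filling. By Proposition~\ref{smoothE}, this symbol has nonzero derivative
along some curve through $h_0$. That contradicts Theorem~\ref{first}.
\end{proof}

Finally, the agreement in Theorem~\ref{main}(b) cannot be extended to all classes
having a compact Einstein filling. Rectangular flat tori have such fillings, on
$B^2\times T^{n-1}$ \cite{HM}.

\begin{proposition}
Let $h$ be a flat metric on $T^n$. Every intrinsic $Q$-curvature has $Q_h=0$, while
$\int Q_h^g\,dv_h\neq0$ for every Einstein Poincar\'e metric $g$ with $X$ compact.
\end{proposition}

\begin{proof}
By translation invariance $Q_h$ is constant. The doubling map and (Q3) give
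$Q_{4h}=Q_h$, and (Q2) gives $2^nQ_{4h}=Q_h$. So $Q_h=0$.

Given $g$, extend $\log x$ inward as a distance function, and let $x_1<\infty$ be
the maximum of $x$. Along each normal geodesic, up to its cut point, put
$v=\log(dv_{h_x}/dv_h)$. By \eqref{expansion}, $v=O(x^{n+1})$. The second equation
of \eqref{ein} gives $(x^{-1}v')'\leq0$, so $v\leq0$. Hence
$$
\vol_g\{x>\ep\}\leq\tfrac1n\vol(M,h)\,(\ep^{-n}-x_1^{-n}).
$$
The left side equals $\frac1n\vol(M,h)\ep^{-n}+V(g)+o(1)$. So $V(g)<0$, and
Theorem~\ref{bvp}(i) completes the proof.
\end{proof}

\end{document}
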